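\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\F}{{\cal F}}
\newcommand{\N}{{\cal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\begin{document}
\title{Adiabatic Limits and the Weyl Formula\\ for Arbitrary Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the eigenvalue distribution function of the
Hodge Laplacian in the adiabatic limit, for every smooth foliation of a
closed manifold and every Riemannian metric. The formula holds in each
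degree and at every value of the spectral parameter, and its remainder
cannot be improved in general. We also determine when Kordyukov's formula
for bundle-like metrics and his conjectured noncommutative Weyl formula
remain true.
\end{abstract}

\section*{Introduction}

Let $\F$ be a smooth foliation of dimension $p\ge1$ and codimension
$q\ge1$ on a closed Riemannian manifold $(M,g)$ of dimension $n=p+q$.
Nothing else is assumed about $\F$ or $g$. Put $F=T\F$ and $H=F^\perp$,
split $g=g_F+g_H$ accordingly, and consider the metrics
\[
g_h=g_F+h^{-2}g_H,\qquad 0<h\le1 .
\]
Let $\Delta_h^k$ be the Hodge Laplacian of $g_h$ on $k$-forms, and let
$N_h^k(\lambda)$ count its eigenvalues not exceeding $\lambda$, with
multiplicity.

To state the result, we use the Bott connection on $H\cong TM/F$, which is
flat along the leaves. Let $M_0$ be the union of the leaves along which its
holonomy is trivial. This set has full measure (Lemma~\ref{null}). For
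$x\in M_0$, each $\nu\in H_x^*$ extends to a parallel section of $H^*$ over
the leaf $L_x$, again denoted by $\nu$. Let $\rho_x$ be the function on
$L_x$ giving the $g_H$-volume of a parallel frame of $H$ which is
orthonormal at $x$. Let $d_F$ be the tangential de Rham differential on
$\Lambda T^*M$, and $\delta_F$ its adjoint in $L^2(M,\Lambda T^*M)$. Write
$\varepsilon_\nu$ for exterior multiplication by $\nu$ and $\iota_\nu$ for
its adjoint. The operator
\begin{equation}\label{symbol}
\sigma_\nu=(d_F+\delta_F+i\varepsilon_\nu-i\iota_\nu)^2
\end{equation}
is essentially self-adjoint in
$L^2(L_x,\Lambda T^*M,\rho_x\,d\!\vol_{L_x})$ and preserves the degree. Let
$e_\nu^k(\lambda;\cdot,\cdot)$ be the kernel of its spectral projection for
$(-\infty,\lambda]$ in degree $k$, and put
\begin{equation}\label{limit}
\N^k(\lambda)=(2\pi)^{-q}\int_{M_0}\int_{H_x^*}
\Tr e^k_\nu(\lambda;x,x)\,d\nu\,dx .
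\end{equation}
The measures $d\nu$ and $dx$ are those defined by $g$.

\begin{theorem}\label{main}
For every $\F$, $g$ and $k$, the function $\N^k$ is finite and continuous
on $\R$, and for every $\lambda\in\R$
\begin{equation}\label{weyl}
N_h^k(\lambda)=h^{-q}\N^k(\lambda)+o(h^{-q}),\qquad h\to0 .
\end{equation}
More precisely,
$\sup_{\lambda\in\R}(1+|\lambda|)^{-n/2}\,
|h^qN_h^k(\lambda)-\N^k(\lambda)|\to0$.
\end{theorem}

Adiabatic limits go back to Witten \cite{W}. For a Riemannian foliation
with a bundle-like metric, Kordyukov \cite{K1} (see also \cite{K2}) proved
that
\begin{equation}\label{old}
\lim_{h\to0}h^qN_h^k(\lambda)=\frac{(4\pi)^{-q/2}}{\Gamma(q/2+1)}
\int_{-\infty}^\lambda(\lambda-\tau)^{q/2}\,dN^k_\F(\tau).
\end{equation}
Here $N^k_\F$ is the integral over $M$ of the pointwise spectral function
of $\Delta_F=(d_F+\delta_F)^2$ on the holonomy coverings $G^x$ of the
leaves. Beyond the Riemannian case, Yakovlev studied invariant flows on
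Heisenberg and Sol manifolds \cite{Y1,Y2}; see also the survey \cite{KY1}.
In \cite{K3} Kordyukov conjectured the \emph{noncommutative Weyl formula}:
for Schwartz functions $f$,
\begin{equation}\label{conj}
\lim_{h\to0}h^q\tr f(\Delta_h)=(2\pi)^{-q}\int_M\int_{H_x^*}
\Tr f(\Delta_F+|\nu|^2)(x,x)\,d\nu\,dx ,
\end{equation}
where $\Delta_F+|\nu|^2$ acts on $G^x$. His motivation came from the cases
in which the mixed term of $\Delta_h$ is negligible, and he left open how to
assign a symbol to that term. The operator (\ref{symbol}) supplies this
symbol.

With the weight $\rho_x$ on $G^x$, both (\ref{old}) and (\ref{conj}) make
sense for all $\F$ and $g$. The next theorem says when they are true.

\begin{theorem}\label{compare}
{\rm(a)} Formula {\rm(\ref{old})} holds for $k=0$ and all $\lambda$ if and
only if $g$ is bundle-like.

{\rm(b)} Formula {\rm(\ref{conj})} holds in a given degree $0<k<n$, or on
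the full exterior algebra, if and only if $g$ is bundle-like.

{\rm(c)} Formula {\rm(\ref{conj})} holds on functions if and only if the
union of the leaves with nontrivial holonomy has measure zero. This is so
for all real analytic foliations, and fails for some smooth foliations of
the $2$-torus.
\end{theorem}

The remainder in (\ref{weyl}) is optimal, even for bundle-like metrics.

\begin{theorem}\label{sharp}
Let $p,q\ge1$, and let $\omega(h)>0$ tend to $0$ as $h\to0$. There is a
linear foliation of dimension $p$ and codimension $q$ on a flat torus such
that, for all $0\le k\le n$,
\[
\limsup_{h\to0}\ |h^qN_h^k(1)-\N^k(1)|/\omega(h)=\infty .
\]
\end{theorem}

The proof of Theorem~\ref{main} has two parts. First, seen from a point
$x$, the manifold $(M,g_h)$ converges to the normal bundle of $L_x$. (The
role of the Bott connection in adiabatic limits was observed by Liu and
Zhang \cite{LZ}.) The passage from local convergence to weak convergence of
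spectral measures is familiar from towers of coverings and
Benjamini--Schramm limits \cite{Don,L,A}. It gives (\ref{weyl}) only at the
continuity points of $\N^k$. The second part excludes jumps. Here $\N^k$ is
not given by a convolution as in (\ref{old}), and on forms $\sigma_{r\nu}$
need not be monotone in $r$. We make $h$ complex and show that a jump is
incompatible with the growth rate $h^{-q}$. Related ideas are the use of
subharmonicity for densities of states by Craig and Simon \cite{CS}, its
combination with Schur complements \cite{Bo}, L\"uck's determinant argument
\cite{L}, and the generic rank of polynomial families in \cite{J}.

The paper is arranged in the following way. Section~\ref{geom} collects
estimates which are uniform in $h$. Section~\ref{model} introduces the limit
manifolds and relates them to (\ref{symbol}). The formula for traces is
proved in Section~\ref{funct}, Theorem~\ref{main} in Section~\ref{cont}, and
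Theorem~\ref{compare} in Section~\ref{leaf}. Section~\ref{eig} gives an
application to eigenvalues. Section~\ref{disc} contains the proof of
Theorem~\ref{sharp}, examples, and comments on two statements in the
literature which conflict with our results.

\section{Geometric operators on an arbitrary foliation}\label{geom}

We identify vectors and covectors by $g$. Let $\nabla$ be the Bott
connection. For $X\in F$ define a symmetric endomorphism $S_X$ of $H$ by
\[
(\nabla_Xg_H)(v,w)=2g_H(S_Xv,w),
\]
and put $\kappa(X)=\Tr S_X$. For an orthonormal frame $f_1,\dots,f_p$ of
$F$ write $S_a=S_{f_a}$ and $|S|^2=\sum_a\Tr S_a^2$. The metric is
bundle-like exactly when $S=0$. Along a leaf, $d\log\rho_x=\kappa$.

Take a foliated chart $(u,y)\in\R^p\times\R^q$ with plaques
$y={\rm const}$, and write $a[\xi]$ for the value of a quadratic form $a$ at
$\xi$. Then $g_h=a(u,y)[du-C\,dy]+h^{-2}b(u,y)[dy]$, with a matrix
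$C=C(u,y)$. The substitution $y=y_0+hw$ gives
\begin{equation}\label{chart}
g_h=a(u,y_0+hw)[du-hC\,dw]+b(u,y_0+hw)[dw].
\end{equation}
Using a finite atlas, we see that the manifolds $(M,g_h)$ have
\emph{uniform charts}: every point is the centre of a coordinate ball of
fixed radius in which the metric is uniformly positive definite and bounded
in $C^\infty$, independently of the point and of $h$.

We shall use the following standard facts. Let $P$ be a symmetric
nonnegative operator of Laplace type on a complete manifold $Y$ of dimension
$m\le n$. It is essentially self-adjoint on $C_c^\infty$ \cite{BMS}. For
$o\in Y$ and a bounded Borel set $I$ put $\mu_o(I)=\Tr 1_I(P)(o,o)$. This is
the squared Hilbert--Schmidt norm of the map $\phi\mapsto\phi(o)$ on the
range of $1_I(P)$. Interior elliptic estimates give
\begin{equation}\label{sob}
|\phi(o)|+|\partial\phi(o)|\le C\|(1+P)^n\phi\|,\qquad\mbox{hence}\qquad
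\int(1+\lambda)^{-2n}d\mu_o(\lambda)\le C'.
\end{equation}
The constants depend only on bounds for the metric and the coefficients in a
chart around $o$. Write $P=\nabla'^*\nabla'-E$, with a connection $\nabla'$
and an endomorphism $E$. If $Y$ has uniform charts in which the coefficients
of $P$ are bounded in $C^\infty$, the heat parametrix \cite{G} gives
\begin{equation}\label{heat}
\Tr e^{-tP}(o,o)=(4\pi t)^{-m/2}
\Big(\Tr 1+t\Tr\big(E+\tfrac16\scal_Y\big)(o)+O(t^2)\Big),\quad t\to0,
\end{equation}
with a remainder controlled by these bounds.

Multiplication by $h^{j-q/2}$ on $\Lambda F^*\otimes\Lambda^jH^*$ is a
unitary map from the $L^2$ space of $g_h$ to that of $g$. As in \cite{K1},
it carries $d=d_F+d_H+\theta$ to
\[
d_h=d_F+hd_H+h^2\theta .
\]
The three terms raise $j$ by $0$, $1$ and $2$, and $\theta$ has order zero.
Thus $\Delta_h$ is unitarily equivalent to $D_h^2$, where
\[
D_h=d_h+d_h^*=A_0+hA_1+h^2A_2 ,
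\]
$A_0=d_F+\delta_F$, $A_1=d_H+d_H^*$ and $A_2=\theta+\theta^*$. Each $D_h$ is
self-adjoint on the Sobolev space $H^1$ and has compact resolvent.

\begin{lemma}\label{garding}
There is a constant $C$ such that, for $0<h\le1$ and $\phi\in H^1$,
\begin{equation}\label{rel}
\|hA_1\phi\|+\|h^2A_2\phi\|\le C(\|D_h\phi\|+\|\phi\|).
\end{equation}
\end{lemma}

\begin{proof}
The commutator of $D_h$ with a fixed smooth function is bounded uniformly in
$h$. So we may assume that $\phi$ is smooth and supported where $F$ and $H$
have orthonormal frames $f_a$ and $e_j$. Let
$(X_1,\dots,X_n)=(f_1,\dots,f_p,he_1,\dots,he_q)$. In the induced
trivialization, $D_h=\sum c_lX_l+O(1)$, with constant skew-Hermitian
anticommuting matrices $c_l$ satisfying $c_l^2=-1$. Integration by parts
gives
\[
\Big\|\sum_l c_lX_l\phi\Big\|^2=\sum_l\|X_l\phi\|^2
+\sum_{l<m}(c_lc_m[X_l,X_m]\phi,\phi)
+O\Big(\|\phi\|\sum_l\|X_l\phi\|\Big).
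\]
Since $F$ is integrable, $[X_l,X_m]$ is a combination of $X_1,\dots,X_n$
with coefficients bounded uniformly in $h$. Hence
$\sum\|X_l\phi\|\le C(\|D_h\phi\|+\|\phi\|)$. Finally,
$hA_1=\sum_{l>p}c_lX_l+O(1)$ and $A_2$ is bounded.
\end{proof}

\section{Model manifolds and the principal $h$-symbol}\label{model}

\noindent{\bf Definition.} The \emph{model manifold} $Y_x$ at $x\in M$ is
the total space of $H|_{L_x}$, with base point $o=0\in H_x$. Its metric
$\hat g$ equals $g_H$ on the fibres and $g_F$ on the horizontal spaces of
the Bott connection, and makes the two orthogonal.
\medskip

The projection $Y_x\to L_x$ does not increase distances, and along a unit
speed curve $v(t)$ in $Y_x$ we have $\frac d{dt}|v|\le1+|v|\sup|S|$. So
bounded sets are relatively compact, and $Y_x$ is complete. Near the zero
section, $\hat g$ is given by (\ref{chart}) with $h=0$. We denote by
$\mu_x^k$ the measure $\mu_o$ of the Hodge Laplacian on $k$-forms on $Y_x$.
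It satisfies (\ref{sob}) uniformly in $x$.

\begin{lemma}\label{conv}
Define $\Phi_h:Y_x\to M$ by $\Phi_h(v)=\exp^g(hv)$. On each relatively
compact open subset of $Y_x$, the map $\Phi_h$ is an embedding for small
$h$, and $\Phi_h^*g_h\to\hat g$ in $C^\infty$.
\end{lemma}

\begin{proof}
The map $\Phi_1$ is injective on the zero section and is a local
diffeomorphism at its points. It therefore embeds a neighbourhood of any
compact part of the zero section. This proves the first claim.

Take coordinates $u$ on $L_x$ and fibre coordinates $y$ given by a local
parallel frame. Near $y=0$, the pullbacks of $F$ and $H$ by $\Phi_1$ are the
kernels of forms $dy-A(u,y)du$ and $du-C(u,y)dy$. Since $L_x$ is a leaf,
$A(u,0)=0$. The fields $X_a=\partial_{u_a}+\sum_iA_a^i\partial_{y_i}$ span
$F$, and
\[
[X_a,\partial_{y_j}]=-\sum_i(\partial_{y_j}A_a^i)\,\partial_{y_i}.
\]
At $y=0$ this bracket represents the Bott derivative of the frame, which
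vanishes. Hence $\partial_yA(u,0)=0$, and $h^{-1}A(u,hy)\to0$ in $C^\infty$
on compact sets. If $a$ and $b$ are the matrices of $g_F$ and $g_H$ with
respect to the above forms, then
\[
\Phi_h^*g_h=a(u,hy)[du-hC(u,hy)dy]+b(u,hy)[dy-h^{-1}A(u,hy)du].
\]
This converges to $a(u,0)[du]+b(u,0)[dy]=\hat g$.
\end{proof}

\begin{lemma}\label{null}
The set $M\setminus M_0$ has measure zero.
\end{lemma}

\begin{proof}
On the transversals of a finite foliated atlas, all holonomy germs are
represented by countably many local diffeomorphisms $\gamma$. The set
$M\setminus M_0$ consists of the plaques through the points $y$ such that
$\gamma(y)=y$ and $d\gamma(y)\ne1$ for some $\gamma$. But $d\gamma=1$ at
every Lebesgue density point of the fixed point set of $\gamma$. So these
$y$ form a null set, and Fubini's theorem applies.
\end{proof}

\begin{lemma}\label{fourier}
For $x\in M_0$ we have
\begin{equation}\label{planch}
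\mu_x^k((-\infty,\lambda])=(2\pi)^{-q}\int_{H_x^*}
\Tr e_\nu^k(\lambda;x,x)\,d\nu .
\end{equation}
Moreover, $\sigma_\nu=\Delta_F+B(\nu)+|\nu|^2$, where
\begin{equation}\label{B}
B(\nu)=2i\sum_{a=1}^p
\big(\varepsilon_{f_a}\iota_{S_a\nu}-\varepsilon_{S_a\nu}\iota_{f_a}\big).
\end{equation}
\end{lemma}

\begin{proof}
Parallel transport identifies $Y_x$ with $L_x\times H_x$. Its volume element
is $\rho_x\,d\!\vol_{L_x}dy$, and $\Lambda T^*Y_x$ is the pullback of the
Hermitian bundle $\Lambda T^*M|_{L_x}$. The Fourier transform in $y\in H_x$
carries $d$ to $d_F+i\varepsilon_\nu$. In a foliated chart
$dx=\sqrt{\det a\det b}\,du\,dy$, and $\sqrt{\det b}$ is proportional to
$\rho_x$ on each plaque of $L_x$. So $\delta_F$ restricts to the formal
adjoint of $d_F$ for the measure $\rho_x\,d\!\vol_{L_x}$. By essential
self-adjointness, $\Delta_{Y_x}$ is carried to the direct integral of the
operators $\sigma_\nu$ with respect to $(2\pi)^{-q}d\nu$.

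In the range of $1_{[0,\lambda]}(\Delta^k_{Y_x})$, the forms $\phi$ whose
transform $\hat\phi$ has bounded support in $\nu$ are dense. For them
$\phi(o)=(2\pi)^{-q}\int\hat\phi(x,\nu)\,d\nu$, since interior estimates for
$\sigma_\nu$ are uniform for bounded $\nu$. Thus, for
$\xi\in\Lambda^kT_x^*M$, the functional $\phi\mapsto(\phi(o),\xi)$ is
represented by the vector $\nu\mapsto e_\nu^k(\lambda;\cdot,x)\xi$. Summing
the squared norms of these vectors over an orthonormal basis gives
(\ref{planch}).

Put $c=i\varepsilon_\nu-i\iota_\nu$, so that $c^*=c$ and $c^2=|\nu|^2$. The
covector $\nu$ is parallel, so $d_F$ anticommutes with $\varepsilon_\nu$.
The dual vector has derivative $-2S_a\nu$ along $f_a$. Hence
$d_Fc+cd_F=2i\sum_a\varepsilon_{f_a}\iota_{S_a\nu}$. Adding the adjoint
gives (\ref{B}).
\end{proof}

\section{Asymptotic formula for traces}\label{funct}

\begin{theorem}\label{trace}
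The function $\N^k$ is finite. If $f$ is continuous on $[0,\infty)$ and
decreases faster than any power, then
\[
\lim_{h\to0}h^q\tr f(\Delta_h^k)=\int f\,d\N^k .
\]
\end{theorem}

\begin{proof}
Fix $x\in M$ and write $Y=Y_x$. For a smooth compactly supported $k$-form
$\psi$ on $Y$ and small $h$, let $J_h\psi$ be its pushforward by $\Phi_h$,
regarded as an element of the $L^2$ space of $g_h$. By Lemma~\ref{conv},
\[
(J_h\psi,J_h\psi')\to(\psi,\psi'),\qquad
\|\Delta_hJ_h\psi-J_h\Delta_Y\psi\|\to0 .
\]
It follows that
\begin{equation}\label{weak}
(f(\Delta_h)J_h\psi,J_h\psi')\to(f(\Delta_Y)\psi,\psi')
\end{equation}
if $f(\lambda)=(\lambda-z)^{-1}$, $z\notin\R$, and
$\psi\in(\Delta_Y-z)C_c^\infty$. Such $\psi$ are dense in $L^2$ by essential
self-adjointness, and the resolvents have norm at most
$|{\rm Im}\,z|^{-1}$. So (\ref{weak}) holds for all
$\psi,\psi'\in C_c^\infty$. The functions $(\lambda-z)^{-1}$ span a dense
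subspace of $C_0(\R)$, so it also holds for the function $f$ of the theorem.

The operators $(1+\Delta_h)^nf(\Delta_h)(1+\Delta_h)^n$ are uniformly
bounded. By (\ref{sob}), applied in both variables, the kernels of
$f(\Delta_h)$, pulled back by $\Phi_h$, are bounded in $C^1$ on compact
subsets of $Y\times Y$. By (\ref{weak}) and the Arzel\`a--Ascoli theorem
they converge locally uniformly to the kernel of $f(\Delta_Y)$. In
particular,
\[
\Tr f(\Delta_h^k)(x,x)\to\int f\,d\mu_x^k\qquad\mbox{for every }x\in M .
\]
This also shows that $\mu_x^k$ depends measurably on $x$. By
Lemmas~\ref{null} and \ref{fourier}, $d\N^k=\int_M\mu_x^k\,dx$, and $\N^k$
is finite by (\ref{sob}).

The volume element of $g_h$ is $h^{-q}dx$, so
$h^q\tr f(\Delta_h^k)=\int_M\Tr f(\Delta_h^k)(x,x)\,dx$. The integrand is
bounded uniformly in $x$ and $h$, by (\ref{chart}) and (\ref{sob}).
Dominated convergence completes the proof.
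\end{proof}

\section{Proof of Theorem~\protect\ref{main}}\label{cont}

The continuity of $\N^k$ comes from a general fact about operators which
depend polynomially on a small parameter.

\begin{proposition}\label{atoms}
Let $D_h=A_0+hA_1+h^2A_2$, $0<h\le1$, be self-adjoint operators with compact
resolvent and a common domain in a Hilbert space, satisfying
{\rm(\ref{rel})}. Suppose that there are $q>0$ and a Radon measure $m$ on
$\R$ such that $h^q\tr f(D_h)\to\int f\,dm$ as $h\to0$ for all
$f\in C_c(\R)$. Then $m$ has no atoms.
\end{proposition}

\begin{proof}
Fix $a\in\R$, and let $m_h(s)$ be the number of eigenvalues of $D_h$ in
$[a-s,a+s]$. Fix $0<s<1/4$ and $0<\eta<1$.

\emph{Step 1: reduction to matrices.} Let $R=\max(1,|D_h-a|)^{-1}$. It is a
contraction which maps the Hilbert space bijectively onto the common domain.
Let $U={\rm sgn}(D_h-a)$, with ${\rm sgn}\,0=1$. For complex $z$ put
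\[
T(z)=U(A_0+zhA_1+z^2h^2A_2-a)R .
\]
Then $T(1)=\min(1,|D_h-a|)$. By (\ref{rel}) there is $\delta\in(0,1/2)$,
depending only on $a$ and $C$, such that $\|T(z)-T(1)\|\le1/2$ on the disc
$|z-1|\le\delta$.

Let $P$ be the spectral projection of $|D_h-a|$ for $[0,1]$. It has rank
$m_h(1)$. Write $T(z)$ in blocks $T_{ij}$ with respect to $P$ and $1-P$. The
operator $T(1)$ is block diagonal and $T_{22}(1)=1$. So on the disc
\[
\|T_{11}\|\le\tfrac32,\qquad \|T_{12}\|,\|T_{21}\|\le\tfrac12,\qquad
\|T_{22}^{-1}\|\le2 .
\]
The Schur complement $\Sigma=T_{11}-T_{12}T_{22}^{-1}T_{21}$ is therefore
holomorphic in $z$ and satisfies $\|\Sigma\|\le2$. Also
$\Sigma(1)=|D_h-a|$ on the range of $P$.

\emph{Step 2: small singular values.} Let $r\in J=[1-\delta,1-\delta/2]$.
Let $W$ be the preimage under $R$ of the spectral subspace of $D_{rh}$ for
$[a-s,a+s]$, so that $\dim W=m_{rh}(s)$. For $w=(w_1,w_2)\in W$, the vector
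$v=(v_1,v_2)=T(r)w$ satisfies $\|v\|\le s\|w\|$. We have
\[
w_2=T_{22}^{-1}(v_2-T_{21}w_1),\qquad
\Sigma(r)w_1=v_1-T_{12}T_{22}^{-1}v_2 .
\]
The first identity gives $\|w_2\|\le2s\|w\|+\|w_1\|$, hence
$\|w\|\le4\|w_1\|$. The second then gives $\|\Sigma(r)w_1\|\le8s\|w_1\|$.
Thus $\Sigma(r)$ has norm at most $8s$ on the space $PW$, which has
dimension $m_{rh}(s)$.

\emph{Step 3: the determinant.} Let $P'$ be the spectral projection of
$|D_h-a|$ for $(\eta,1]$. Its range has codimension $m_h(\eta)$ in that of
$P$. Let $\varphi(z)$ be the determinant of $\frac12P'\Sigma(z)P'$ on the
range of $P'$ (an empty determinant equals $1$). This range meets $PW$ in a
subspace of dimension at least $m_{rh}(s)-m_h(\eta)$. Since $|\varphi|$ is
the product of the singular values,
\[
|\varphi(z)|\le1,\qquad |\varphi(1)|\ge(\eta/2)^{m_h(1)},\qquad
|\varphi(r)|\le(4s)^{m_{rh}(s)-m_h(\eta)}\quad(r\in J).
\]
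By the two-constants theorem \cite{R},
$|\varphi(1)|\le(\sup_J|\varphi|)^\gamma$. Here $\gamma>0$ is the harmonic
measure of $J$, seen from the centre of the disc slit along $J$; it is an
absolute constant. Taking logarithms, we get
\[
\inf_{r\in J}m_{rh}(s)\le m_h(\eta)+
\frac{\log(2/\eta)}{\gamma\log(1/(4s))}\,m_h(1).
\]

\emph{Step 4: passage to the limit.} Put $\beta=(1-\delta/2)^{-q}>1$. For
$r\in J$ we have $h^q\ge\beta(rh)^q$. Multiply the last inequality by $h^q$
and let $h\to0$. Since $\liminf_{h\to0}h^qm_h(s)\ge m(\{a\})$, we obtain
\[
\beta\,m(\{a\})\le m([a-\eta,a+\eta])+
\frac{\log(2/\eta)}{\gamma\log(1/(4s))}\,m([a-1,a+1]).
\]
Now let $s\to0$, and then $\eta\to0$. This gives
$\beta\,m(\{a\})\le m(\{a\})$, so $m(\{a\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The operator $D_h$ of Section~\ref{geom} exchanges even and odd forms, so
its spectrum is symmetric. Hence $\tr f(D_h)=\tr f_0(\sqrt{\Delta_h})$,
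where $f_0$ is the even part of $f$. By Theorem~\ref{trace} and
Lemma~\ref{garding}, Proposition~\ref{atoms} applies, and $m$ is the
symmetric measure whose image under $a\mapsto a^2$ is $\sum_kd\N^k$. So
every $\N^k$ is continuous. Theorem~\ref{trace} now gives
$h^qN_h^k(\lambda)\to\N^k(\lambda)$ for every $\lambda$. The functions are
monotone and vanish for $\lambda<0$, so the convergence is uniform on each
half-line $(-\infty,\Lambda]$.

It remains to treat large $\lambda$. By (\ref{chart}) and (\ref{heat}),
$h^q\tr e^{-t\Delta_h^k}=c\,t^{-n/2}(1+O(t))$ uniformly in $h$, where
$c=(4\pi)^{-n/2}\binom nk\vol(M,g)$. Take any sequences $h_j\in(0,1]$ and
$\lambda_j\to\infty$. The Laplace--Stieltjes transforms of the functions
$\tau\mapsto\lambda_j^{-n/2}h_j^qN^k_{h_j}(\lambda_j\tau)$ converge to
$c\,t^{-n/2}$. By the continuity theorem for Laplace transforms,
\begin{equation}\label{large}
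\lim_{\lambda\to\infty}\lambda^{-n/2}h^qN_h^k(\lambda)=
\frac c{\Gamma(n/2+1)}\qquad\mbox{uniformly in }h\in(0,1].
\end{equation}
Hence $\lambda^{-n/2}\N^k(\lambda)$ has the same limit, and the weighted
uniform convergence follows.
\end{proof}

\section{Comparison with the leafwise formulas}\label{leaf}

Let $Z^k(t)=\int e^{-t\lambda}d\N^k(\lambda)$. Let $\bar Z^k(t)$ be the
right-hand side of (\ref{conj}) in degree $k$ for
$f(\lambda)=e^{-t\lambda}$, $\lambda\ge0$. Finally, let
\[
Z_\F^k(t)=(4\pi t)^{-q/2}\int_M\Tr e^{-t\Delta_F^k}(x,x)\,dx ,
\]
with $\Delta_F$ acting on $G^x$. This is the Laplace--Stieltjes transform of
the right-hand side of (\ref{old}).

\begin{proposition}\label{coef}
As $t\to0$,
\begin{align}
(4\pi t)^{n/2}\big(Z^k(t)-\bar Z^k(t)\big)
&=2t\binom{n-2}{k-1}\int_M|S|^2dx+O(t^2),\label{c1}\\
(4\pi t)^{n/2}\big(\bar Z^k(t)-Z_\F^k(t)\big)
&=-\frac t{12}\binom nk\int_M(2|S|^2+|\kappa|^2)\,dx+O(t^2).\label{c2}
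\end{align}
\end{proposition}

\begin{proof}
On the covering $\tilde Y_x=G^x\times H_x$ of $Y_x$ consider the operator
\[
\bar\Delta=\Delta_F-\sum_{i,j} b^{ij}(u)\partial_{y_i}\partial_{y_j},
\]
whose Fourier transform is $\Delta_F+|\nu|^2$. The proof of (\ref{planch})
shows that $\bar Z^k(t)=\int_M\Tr e^{-t\bar\Delta^k}(o,o)\,dx$. Translations
in $y$ preserve the metrics and the operators on $\tilde Y_x$, and on $Y_x$
for $x\in M_0$. So (\ref{chart}) with $h=0$ provides uniform charts at all
their points, and (\ref{heat}) applies uniformly in $x$. The coefficients in
(\ref{heat}) are local, so they are not affected by passing to a covering.

We first compare $\bar\Delta$ with $\Delta_F$. Write
\[
\Delta_F=-\sum_a\big(\nabla'^2_{f_a,f_a}+\kappa(f_a)\nabla'_{f_a}\big)-E ,
\]
with a connection $\nabla'$ along the leaves and an endomorphism $E$. Then
$\bar\Delta=\nabla'^*\nabla'-E$ for the pulled back connection on
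$\tilde Y_x$. On $G^x$ with its unweighted measure,
\[
\rho_x^{1/2}\Delta_F\rho_x^{-1/2}=\nabla'^*\nabla'-E
+\tfrac12\dv_L\kappa+\tfrac14|\kappa|^2 ,
\]
where $\dv_L$ is the leafwise divergence. This conjugation does not change
the heat kernel at $(x,x)$, since $\rho_x(x)=1$. The Riemannian submersion
$\tilde Y_x\to G^x$ has flat fibres and an integrable horizontal
distribution. O'Neill's formula \cite[Chapter~9]{Be} therefore gives
\[
\scal_Y=\scal_L-2\dv_L\kappa-|\kappa|^2-|S|^2 .
\]
So the coefficients of $t$ in (\ref{heat}) for $\bar\Delta$ and $\Delta_F$
differ by
\[
\binom nk\Big(\tfrac16\dv_L\kappa+\tfrac1{12}|\kappa|^2-\tfrac16|S|^2\Big).
\]
The divergence of $\kappa$ on $M$ is $\dv_L\kappa+|\kappa|^2$, and its
integral vanishes. This proves (\ref{c2}).

By Lemma~\ref{fourier}, $\Delta_Y=\bar\Delta+\sum_jK_j\nabla'_{e_j}$, where
$e_j$ is an orthonormal frame of the fibres and $K_j=-iB(e_j)$. Completing
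the square replaces $\nabla'$ by $\nabla'-K/2$, and $E$ by
$E+\frac12\dv K-\frac14\sum_jK_j^2$. The $K_j$ are traceless in each degree.
So $\Tr E$ increases by $\frac14\sum_j\Tr B(e_j)^2$. On $k$-forms, the
operators $\varepsilon_{f_a}\iota_{e_j}-\varepsilon_{e_j}\iota_{f_a}$ are
skew-adjoint and mutually orthogonal for the trace form, and each has
squared Hilbert--Schmidt norm $2\binom{n-2}{k-1}$. By (\ref{B}),
\[
\sum_j\Tr B(e_j)^2=8\binom{n-2}{k-1}|S|^2 .
\]
This proves (\ref{c1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Suppose that $g$ is bundle-like. Holonomy germs are then isometries and are
determined by their differentials, so $G^x=L_x$ for $x\in M_0$. Also $B=0$,
and $|\nu|$ is constant on $L_x$. Theorem~\ref{trace} becomes (\ref{conj}),
and integration over $\nu$ in (\ref{limit}) gives (\ref{old}).

Conversely, (\ref{old}) for $k=0$ implies $Z^0=Z^0_\F$. The binomial
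coefficient in (\ref{c1}) vanishes for $k=0$, so (\ref{c2}) forces $S=0$.
This proves (a). Formula (\ref{conj}) in a degree $0<k<n$ implies
$Z^k=\bar Z^k$, and (\ref{c1}) forces $S=0$. Summing (\ref{c1}) over $k$
treats the full exterior algebra. This proves (b).

On functions $B=0$. If $G^x=L_x$ for almost all $x$, Theorem~\ref{trace} is
therefore (\ref{conj}). In general, the scalar heat kernel of $Y_x$ at
$(o,o)$ is the sum of the heat kernels of $\tilde Y_x$ at $(o,\gamma o)$,
where $\gamma$ runs over the holonomy group of $L_x$. All terms are
positive. So $Z^0(t)>\bar Z^0(t)$ if the leaves with holonomy fill a set of
positive measure.

The fixed point set of an analytic germ other than the identity is null. As
in Lemma~\ref{null}, the leaves with holonomy of an analytic foliation thus
form a null set. On the other hand, take a smooth orientation preserving
circle diffeomorphism whose fixed point set is a Cantor set of positive
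measure. In its suspension, all leaves through this Cantor set have
nontrivial holonomy.
\end{proof}

\section{Limits of eigenvalues of growing index}\label{eig}

Let $\lambda_1^k(h)\le\lambda_2^k(h)\le\dots$ be the eigenvalues of
$\Delta_h^k$. Their limit distribution has no gaps, and so
Theorem~\ref{main} can be inverted.

\begin{proposition}
The function $\lambda^{-1/2}\N^k(\lambda)$ is nondecreasing on $(0,\infty)$.
For each $s>0$ the equation $\N^k(\lambda)=s$ has a unique solution, and
$\lambda^k_{j(h)}(h)$ converges to it whenever $h^qj(h)\to s$ as $h\to0$.
\end{proposition}

\begin{proof}
We use Dodziuk's comparison argument \cite{Dod}. Let $0<r<1$, and let $Q$ be
multiplication by $r^j$ on $\Lambda F^*\otimes\Lambda^jH^*$. Then
$d_{rh}=Qd_hQ^{-1}$, $\|Q\|\le1$ and $\|Q^{-1}\|\le r^{-q}$. By Hodge
theory, the positive eigenvalues of $\Delta_h^k$ are the inverse squares of
the singular values of the compact operators
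$d_h^{-1}:{\rm im}\,d_h\to L^2/\ker d_h$, for $d_h$ acting in degrees $k-1$
and $k$. Replacing $h$ by $rh$ multiplies each singular value by at most
$r^{-q}$. The dimension of $\ker\Delta_h^k$ does not depend on $h$. Hence
$N^k_{rh}(r^{2q}\lambda)\le N_h^k(\lambda)$, and in the limit
\[
\N^k(r^{2q}\lambda)\le r^q\N^k(\lambda).
\]
This is the first claim. So the continuous function $\N^k$ is strictly
increasing where it is positive. It vanishes at $0$ and is unbounded by
(\ref{large}). The remaining claims follow from (\ref{weyl}).
\end{proof}

\section{The remainder and some examples}\label{disc}

Liouville directions are a classical source of slow convergence in lattice
point problems; see the appendix of \cite{KL} for a recent instance. We use
them through a Baire category argument.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $M=(\R/2\pi\Z)^{q+1}\times(\R/\pi\Z)^{p-1}$. For $\alpha\in(0,\pi/2)$,
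let $F$ be spanned by $v=(\cos\alpha,\sin\alpha,0,\dots,0)\in\R^{q+1}$ and
the second factor. The nonzero eigenvalues of the second factor are at least
$4$. So $N_h^k(1)=\binom nkN(\alpha,h)$, where
\[
N(\alpha,h)=\#\{l\in\Z^{q+1}:(l\cdot v)^2+h^2|l-(l\cdot v)v|^2\le1\}.
\]
Let $V_m$ be the volume of the unit ball in $\R^m$. If $\tan\alpha$ is
irrational, then $Y_x=\R^{q+1}\times(\R/\pi\Z)^{p-1}$ and
$\N^k(1)=\binom nkV_{q+1}$.

Call $\alpha$ \emph{special} if $\tan\alpha=b/a$ with coprime odd integers
$a,b$. Special angles are dense. For such an angle $\ell=\sqrt{a^2+b^2}$ is
irrational, since $\ell^2\equiv2\pmod4$. The lattice $\Z^{q+1}$ lies on the
hyperplanes $l\cdot v=j/\ell$, $j\in\Z$, and meets each of them in a
translate of a lattice of covolume $\ell$. Hence
\[
\lim_{h\to0}h^qN(\alpha,h)=V_q\,c_\ell,\qquad
c_\ell=\frac1\ell\sum_{|j|<\ell}(1-j^2/\ell^2)^{q/2}.
\]
The number $c_\ell$ is algebraic, and it is irrational for even $q$. The
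ratio $V_{q+1}/V_q$ is rational for even $q$, and a nonzero rational
multiple of $\pi$ for odd $q$. So this limit differs from $V_{q+1}$.

Let $U_m$ be the interior of the set of $\alpha$ such that
\[
|h^qN(\alpha,h)-V_{q+1}|>m\,\omega(h)\quad\mbox{for some }h<1/m .
\]
For special $\alpha$ this inequality holds for all small $h$. Since
$|l\cdot v|\ne1$, each lattice point lies on the boundary of the ellipsoid
for at most one $h$. For $h$ outside this countable set, $N(\cdot,h)$ is
constant near $\alpha$. Thus $U_m$ contains all special angles, and is open
and dense. By Baire's theorem $\bigcap_mU_m$ contains an $\alpha$ with
irrational tangent. This $\alpha$ has the required property.
\end{proof}

\noindent{\bf Remarks.} (1) A remainder with a power saving is stated in
\cite{KY2} for all linear foliations on tori, for instance $O(h^{-1/2})$ for
every irrational slope on the $2$-torus. Theorem~\ref{sharp} shows that such
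an estimate needs an arithmetic hypothesis. In the proof given there, a
lattice sum containing negative powers of the transverse component $|k_H|$
is bounded by the corresponding integral. This step is not valid for
Liouville slopes.
\medskip

\noindent(2) Let $M$ be three-dimensional, with an orthonormal frame
$f,e_1,e_2$ such that $f$ spans $F$, $\nabla_fe_1=\beta e_2$ and
$\nabla_fe_2=0$, where $\beta\ne0$ is constant. Suppose that the closed
leaves form a null set. Then $\kappa=0$, and on functions
\[
\sigma_\nu=-\partial_u^2+(\xi+\beta\eta u)^2+\eta^2,\qquad\nu=(\xi,\eta).
\]
Integration of the heat kernel over $\xi$ produces the trace for a harmonic
oscillator. Theorem~\ref{trace} gives
\[
\lim_{h\to0}h^2\tr e^{-t\Delta_h^0}=\frac{\vol(M,g)}{8\pi^2}
\int_\R\frac{\beta\eta}{\sinh(t\beta\eta)}\,e^{-t\eta^2}d\eta .
\]
With $\beta=1$ this recovers the form of Yakovlev's result \cite{Y1} for
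Heisenberg flows of irrational slope. The flows of slope $\alpha\neq0$ on
Sol manifolds considered in \cite{Y2} are also of this type, with
$\beta=2\alpha/(1+\alpha^2)$.
\medskip

\noindent(3) For these Sol flows, the limit of $h^2N_h^0(\lambda)$ is stated
in \cite{Y2} to be $\lambda^{3/2}/(4\pi^2)$ when $\alpha\ne0$ and
$\lambda^{3/2}/(6\pi^2)$ when $\alpha=0$. The two values cannot both be
right: by (\ref{large}), the leading term of the limit as $\lambda\to\infty$
depends only on the volume of $(M,g)$. The apparent conflict between this
example and (\ref{conj}), noted in \cite{K3}, therefore disappears. The
foliation is analytic, and (\ref{conj}) holds for it on functions by
Theorem~\ref{compare}(c).

\begin{thebibliography}{99}
\bibitem{A} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov,
J. Raimbault, I. Samet, On the growth of $L^2$-invariants for sequences of
lattices in Lie groups, Ann. of Math. 185 (2017).
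\bibitem{Be} A. Besse, Einstein Manifolds, Springer, 1987.
\bibitem{Bo} J. Bourgain, Green's Function Estimates for Lattice
Schr\"odinger Operators and Applications, Princeton Univ. Press, 2005.
\bibitem{BMS} M. Braverman, O. Milatovic, M. Shubin, Essential
self-adjointness of Schr\"odinger-type operators on manifolds, Russian Math.
Surveys 57 (2002).
\bibitem{CS} W. Craig, B. Simon, Subharmonicity of the Lyaponov index, Duke
Math. J. 50 (1983).
\bibitem{Dod} J. Dodziuk, Eigenvalues of the Laplacian on forms, Proc. Amer.
Math. Soc. 85 (1982).
\bibitem{Don} H. Donnelly, On the spectrum of towers, Proc. Amer. Math. Soc.
87 (1983).
\bibitem{G} P. Gilkey, Invariance Theory, the Heat Equation, and the
Atiyah--Singer Index Theorem, 2nd ed., CRC Press, 1995.
\bibitem{J} A. Jaikin-Zapirain, The base change in the Atiyah and the L\"uck
approximation conjectures, Geom. Funct. Anal. 29 (2019).
\bibitem{KL} H. Koivusalo, J. Lagac\'e, Sharp density discrepancy for cut
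and project sets: an approach via lattice point counting, with an appendix
by M. Bj\"orklund and T. Hartnick, arXiv:2401.01803.
\bibitem{K1} Yu. A. Kordyukov, Adiabatic limits and spectral geometry of
foliations, Math. Ann. 313 (1999), 763--783; arXiv:dg-ga/9506005.
\bibitem{K2} Yu. A. Kordyukov, Semiclassical spectral asymptotics on
foliated manifolds, Math. Nachr. 245 (2002).
\bibitem{K3} Yu. A. Kordyukov, Adiabatic limits and noncommutative Weyl
formula, arXiv:1006.4980.
\bibitem{KY1} Yu. A. Kordyukov, A. A. Yakovlev, Adiabatic limits and the
spectrum of the Laplacian on foliated manifolds, arXiv:math/0703785.
\bibitem{KY2} Yu. A. Kordyukov, A. A. Yakovlev, Integer points in domains
and adiabatic limits, arXiv:1006.4977.
\bibitem{LZ} K. Liu, W. Zhang, Adiabatic limits and foliations,
arXiv:math/9912223.
\bibitem{L} W. L\"uck, Approximating $L^2$-invariants by their
finite-dimensional analogues, Geom. Funct. Anal. 4 (1994).
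\bibitem{R} T. Ransford, Potential Theory in the Complex Plane, Cambridge
Univ. Press, 1995.
\bibitem{W} E. Witten, Global gravitational anomalies, Comm. Math. Phys. 100
(1985).
\bibitem{Y1} A. A. Yakovlev, Adiabatic limits on Riemannian Heisenberg
manifolds, Sb. Math. 199 (2008), 307--318.
\bibitem{Y2} A. A. Yakovlev, Adiabatic limits on Riemannian Sol-manifolds,
arXiv:0802.1251.
\end{thebibliography}
\end{document}
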